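# SHARP QUANTUM BREAKING TIMES IN SUPERDIFFUSIVE DYNAMICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all possible exponents of the time $\tau_\hbar$ at which the quantum survival probability of a kicked rotor departs from a classical power law $t^{-\alpha}$. An exact inequality, valid also in the presence of islands, gives $\tau_\hbar\lesssim\hbar^{-1/\alpha}$, and hence $\tau_\hbar\lesssim\hbar^{-1/(2-\mu)}$ for a transport exponent $\mu<2$. Conversely, for every $\alpha>0$ and $0<\delta\le1/\alpha$ we construct a rotor with a sticky accelerator mode and prove that $\tau_\hbar\asymp\hbar^{-\delta}$, with no logarithmic factor. For an explicit trigonometric kick the dynamics is superdiffusive and $\tau_\hbar\asymp\hbar^{-3/2}$, which exceeds the Heisenberg time.

---

**1.** For uniformly chaotic motion the semiclassical description lasts for a time of order $\ln(1/\hbar)$ [1,2]. Sticky regions slow down the instability, and algebraic breaking times were proposed for them in [3–5]. Iomin and Zaslavsky [6] considered a hierarchy of accelerator islands whose areas, periods and numbers change from level to level by factors $\lambda_S,\lambda_T,\lambda_N$, with $\lambda_N=\lambda_T$. Cutting it off at area $\hbar$, they obtained

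$$\tau_\hbar\sim\hbar^{-\delta}\ln(1/\hbar),\qquad \delta=\ln\lambda_T/|\ln\lambda_S| .\tag{1}$$

They identified $1/\delta$ with the exponent $\mu$ in $\langle p^2\rangle\sim t^\mu$ and tested the power by simulating the survival probability.

Other scales have also been found. The simulations of [7] show a first deviation at $\hbar^{-1/2}$ and a crossover at the Heisenberg time $\hbar^{-1}$. The latter is regarded in [8] as the limit of the classical law, and there the hierarchy is cut off where the flux equals $\hbar$. An algebraic breaking time is assumed in [9] to explain the counting of resonances, and a quantum modification of the Markov tree is proposed in [10]. These studies rest on scaling arguments and numerics. The closest rigorous results known to us are the sharp resolvent bounds for isolated degenerate critical points of one-dimensional potentials [11].

Two questions remain. How long can a quantum system follow an algebraic decay? Which exponents $\delta$ actually occur? We answer both for kicked rotors with a general kick. For the hierarchy constructed below we prove the power in (1) and show that the logarithm is absent. The transport exponent turns out to bound $\delta$ without determining it.

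**2.** Consider the map $p'=p+f(q)$, $q'=q+p'$, where $f=-V'$ and $V$ is $2\pi$-periodic. As in [6], we follow an accelerator mode by subtracting $2\pi$ from the momentum at every step. With $W=V+2\pi q$, the classical and quantum maps in this frame are

$$F:\ p'=p-W'(q),\ \ q'=q+p';\qquad U=e^{-i\hat p^2/2\hbar}e^{-iW(q)/\hbar}.$$

Wave functions obey $\psi(q+2\pi)=e^{2\pi i\beta}\psi(q)$, and the change of frame shifts the quasimomentum $\beta$ by $-2\pi/\hbar$ per step. Absorption is described by $M=\chi(\hat p)U$, where $0\le\chi\le1$ has compact support.

Put $\|A\|_2^2=2\pi\hbar\,\mathrm{Tr}A^*A$. Up to normalization, the survival probabilities of a uniform ensemble are

$$P_\hbar(t)=\|M^t\|_2^2,\qquad P(t)=\int\prod_{j=1}^t\chi^2(p_j)\,dq\,dp,\qquad t\ge1 .$$

We write $\lesssim$ and $\asymp$ for one- and two-sided bounds with constants independent of $t$ and $\hbar$. Algebraic decay means

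$$P(t)-P(\infty)\asymp t^{-\alpha},\tag{2}$$

where $P(\infty)$ accounts for islands. Fix a tolerance $0<\eta<1$. The breaking time $\tau_\hbar$ is the supremum of the $T$ for which some constant $c_\hbar$ satisfies

$$|P_\hbar(t)-P(t)-c_\hbar|\le\eta\,[P(t)-P(\infty)]\quad\text{for all }t\le T\text{ and all }\beta.\tag{3}$$

The constant allows for an error in the number of states inside the islands. Both theorems also hold if one requires $c_\hbar=0$.

**Theorem 1.** *If (2) holds, then $\tau_\hbar\lesssim\hbar^{-1/\alpha}$. Suppose also that, without absorption, the ensemble $\chi^2(p)$ with the permanently trapped orbits removed has $\langle p^2\rangle\lesssim t^\mu$, where $\mu<2$. Then $\tau_\hbar\lesssim\hbar^{-1/(2-\mu)}$.*

**Theorem 2.** *Let $\alpha,\delta>0$ and $\alpha\delta\le1$. There are a potential $V$ of Hölder class $C^{2+2\delta}$ and a smooth $\chi$ such that $P(t)\asymp t^{-\alpha}$ and, uniformly in $\beta$,*

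$$P_\hbar(t)/P(t)\to1\quad\text{as }\hbar\to0,\ t\hbar^\delta\to0,\tag{4}$$

$$P_\hbar(t)\lesssim P(t)\,e^{-ct\hbar^\delta}\quad\text{for all }t\text{ and small }\hbar .\tag{5}$$

*Hence $\tau_\hbar\asymp\hbar^{-\delta}$ for every $\eta$. Without absorption, the quantum rotor started in the mixed state proportional to $\chi^2(\hat p)$ has $\langle\hat p^2\rangle\gtrsim t^{2-\alpha}$ for $1\ll t\ll\hbar^{-\delta}$.*

Moments refer to the original frame. For integer $k$, the Hölder class $C^k$ here means $C^{k-1,1}$. An example with $\alpha=2/3$ and $\delta=3/2$ is

$$f(q)=2\pi-\frac{8\sin4q-\sin8q}{12}+\frac{8\pi}{3}\sin^4(2q)\,[3(\cos q-\sin q)-2].\tag{6}$$

To prove Theorem 1, let $A_t=M^{*t}M^t$ and $B_t=M^tM^{*t}$. Both sequences decrease, and $2\pi\hbar\,\mathrm{Tr}A_sB_t=P_\hbar(s+t)$. Positive operators satisfy $\mathrm{Tr}AB\le\mathrm{Tr}A\,\mathrm{Tr}B$. Applied to $A_t-A_s$ and $B_t-B_s$ with $s>t$, this gives

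$$2\pi\hbar\,[P_\hbar(2t)-2P_\hbar(t+s)+P_\hbar(2s)]\le[P_\hbar(t)-P_\hbar(s)]^2 .\tag{7}$$

If $2\pi/\hbar$ is not an integer, the individual terms are taken at shifted values of $\beta$. This does not matter, because (3) is uniform in $\beta$.

Additive constants cancel in (7). Take $s=Lt$ with $L$ large and fixed, and suppose that (3) holds up to $2Lt$. Then the left side is $\gtrsim\hbar t^{-\alpha}$ and the right side is $\lesssim t^{-2\alpha}$, so $t\lesssim\hbar^{-1/\alpha}$. Next, an orbit that survives $t$ steps has momentum $2\pi t+O(1)$ in the original frame. Therefore $\langle p^2\rangle\gtrsim t^2[P(t+1)-P(\infty)]$, and

$$\mu\ge2-\alpha .\tag{8}$$

This proves Theorem 1.

**3.** We now construct the rotor of Theorem 2. Put

$$\kappa=2\delta,\qquad d=1-\alpha\delta\in[0,1).$$

For $d>0$, let $\mathcal C\subset[-a,a]$ be the symmetric Cantor set with two pieces and ratio $\lambda=2^{-1/d}$. For $d=0$, let $\mathcal C=\{0\}$ and $a=0$. Define $g=0$ on $\mathcal C$, $g=(|x|-a)^{1+\kappa}$ for $|x|>a$, and

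$$g(x)=\left[\frac{(x-x_1)(x_2-x)}{x_2-x_1}\right]^{1+\kappa}$$

on each gap $(x_1,x_2)$. Then $g$ is even and of class $C^{1+\kappa}$, and

$$g\asymp\mathrm{dist}(x,\mathcal C)^{1+\kappa},\qquad |g'|\lesssim\mathrm{dist}(x,\mathcal C)^\kappa .\tag{9}$$

Fix a small $x_0$. Near $q_j=j\pi/2$ set

$$f(q_j+x)=2\pi-2x+c_jg(x),\quad |x|\le2x_0,\qquad (c_0,c_1,c_2,c_3)=(1,-2,-1,2).$$

For $a=0$, extend $f$ smoothly and with zero mean, so that the $q_j$ are the only four zeros of $f-2\pi$ spaced by $\pi/2$. For small $a>0$, take an extension uniformly close to this one.

Let $y=x-p+\pi/2$, and call $|x|,|y|\le x_0$ the $j$th box. One step sends $(x,y)$ to $(-y+c_jg(x),x)$ in the coordinates of the next box. This is nearly a quarter turn, as in Zaslavsky's web map. In the four boxes use

$$(X,Y)=(x,-y),\quad(y,x),\quad(-x,y),\quad(-y,-x),$$

respectively. The map then alternates the steps

$$Y\to Y+g(X),\qquad X\to X+2g(Y).\tag{10}$$

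Both coordinates are nondecreasing, and $\mathcal C\times\mathcal C$ consists of marginal periodic points. For $d>0$ its cells form a hierarchy with $\lambda_S=\lambda^2$, $\lambda_T=\lambda^{-\kappa}$ and $\lambda_N=4$, so $\delta$ is the ratio in (1).

When $d=0$ we use only that each step in (10) obeys (9). This holds for (6) with $\kappa=3$, since $8\sin4x-\sin8x=24x+O(x^5)$ and the square bracket has signs $+,-,-,+$ at the $q_j$. The force (6) has zero mean. It satisfies the condition on zeros because $f(q)-f(q+\pi)=16\pi\sin^4(2q)(\cos q-\sin q)$.

Let $\Delta=\{|p-\pi/2|\le3b\}$. Five consecutive orbit points in $\Delta$ give four approximate zeros of $f-2\pi$, spaced by approximately $\pi/2$. By compactness, all five points lie in the boxes if $b$ and $a\ll b$ are small. Take $\chi=1$ for $|p-\pi/2|\le b$ and $\chi=0$ for $|p-\pi/2|\ge2b$.

Measure distances in the norm $|X|+|Y|$. Let $\rho(z)$ be the distance to $\mathcal C\times\mathcal C$ in the boxes, and put $\rho=x_0$ elsewhere. Fix $r_0$ so that $\rho\le4r_0$ implies $|p-\pi/2|\le b/2$. For $r\le r_0$, the set $\{\rho\le r\}$ has area $\asymp r^{2-2d}$. On it the steps are $O(r^{1+\kappa})$ and the local Lipschitz constants of $F^{\pm1}$ are $1+O(r^\kappa)$. In particular,

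$$\rho(z)\le r\le r_0\quad\Longrightarrow\quad\rho(F^tz)\le2r\ \text{ for }|t|\le cr^{-\kappa}.\tag{11}$$

Any two points of one passage through the boxes satisfy

$$|z-z'|\le C_0[\rho(z)+\rho(z')].\tag{12}$$

This is trivial for $d=0$. For $d>0$, let $G'=g$ and $H=G(X)-2G(Y)$. At a point of $\mathcal C\times\mathcal C$ with binary addresses $(e_n),(e_n')$, self-similarity gives

$$H=\text{const}+c\,a^{2+\kappa}\sum_n(e_n-2e_n')\,\omega^n,\qquad\omega=\lambda^{2+\kappa}<1/4 .$$

The number $e_n-2e_n'$ determines both digits, and the first differing term dominates the rest of the sum. Thus $|H(\zeta)-H(\zeta')|\gtrsim|\zeta-\zeta'|^{2+\kappa}$ on $\mathcal C\times\mathcal C$.

Suppose that $u=|z-z'|>0$ and $\rho(z)+\rho(z')\le\epsilon u$ with $\epsilon$ small. Then $u\le8a$ and $|H(z)-H(z')|\gtrsim u^{2+\kappa}$. Between $z$ and $z'$ the steps are $O(u^{1+\kappa})$ and have total length $u$. The first-order changes of $H$ cancel in each pair of steps (10), leaving $O(u^\kappa)$ times the squared steps. Including unpaired end steps, $H$ changes by $O(u^{2+2\kappa})$. All these constants are independent of $a$, so for small $a$ we have a contradiction. This proves (12).

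Put $s(r)=\lfloor L_0r^{-\kappa}\rfloor$. Call $z$ *outgoing* if $F^tz\notin\Delta$ for some $1\le t\le s(\rho(z))$, and *incoming* if $F^{1-t}z\notin\Delta$ for some such $t$. For large $L_0$,

$$\text{every point with }\rho>0\text{ is outgoing or incoming.}\tag{13}$$

Outside the boxes this follows from the choice of $\Delta$. Inside, let $\rho(z)=r$. By (12) and monotonicity, either the future or the past part of the passage keeps $\rho\ge r/(2C_0+1)$. At distance $u$ along that part, (12) then gives $\rho\gtrsim r+u$. Two steps increase $u$ by at least $c(r+u)^{1+\kappa}$, so $r+u$ doubles in time $O((r+u)^{-\kappa})$. Summing these times, the orbit leaves the boxes, and hence $\Delta$, in time $O(r^{-\kappa})$.

Let $P_0(t)$ be $P(t)$ with $\chi$ replaced by the indicator of $\Delta$. By (11), and by (13) applied at the middle of a surviving orbit, $P_0(t)\asymp t^{-(2-2d)/\kappa}=t^{-\alpha}$. Also (13) gives $P(t)\le P_0(t)\le P(t-C)$.

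Both functions are convex. Indeed, by area preservation the second difference of $P$ equals $\int(1-\chi^2(p_0))\prod_{j=1}^t\chi^2(p_j)\,(1-\chi^2(p_{t+1}))\ge0$, and likewise for $P_0$. Their first differences are therefore $O(t^{-1-\alpha})$. For small $\epsilon$ and large $t$ we obtain

$$P(t)\asymp t^{-\alpha},\qquad P_0(t+O(\epsilon t))=(1+O(\epsilon))P(t).\tag{14}$$

**4.** The quantum analysis needs two estimates, one for propagation within a level of the hierarchy and one for escape through all levels. Let $|z\rangle$ be Gaussian coherent states. For a set $A$, periodic in $q$, put

$$\Pi_A=\frac1{2\pi\hbar}\int_A|z\rangle\langle z|\,dz,\qquad Q_A=\Pi_A^{1/2}.$$

Then $\Pi_A+\Pi_{A^c}=1$ and $\|Q_A\|_2^2=(1+o(1))|A|$, where $|A|$ is the area per period. We estimate operator norms on the whole line. The bounds then hold for every $\beta$, since the operators depend strongly continuously on $\beta$.

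Choose scales

$$\sqrt\hbar\le R\le1,\qquad\Lambda=R/\sqrt\hbar,\qquad\sqrt\hbar\le w\le\sqrt{\Lambda\hbar},\qquad\ell=\hbar/w .$$

A tilde means that the potential has been convolved at scale $\ell$ with a smooth compactly supported kernel having sufficiently many vanishing moments. Then

$$\|M-\tilde M\|,\ \|U-\tilde U\|\lesssim\ell^{2+\kappa}/\hbar .\tag{15}$$

For $w=\sqrt{\Lambda\hbar}$, this error accumulates to $O(\Lambda^{-1-3\kappa/2})$ in $O(R^{-\kappa})$ steps.

*Propagation.* Fix $L$. Suppose that the orbits from $A$ obey $\rho\le LR$ up to a time $n\le LR^{-\kappa}$. Then, with errors $O(\Lambda^{-N})$ in norm for every $N$,

$$\begin{aligned}&Q_B\tilde M^nQ_A\approx0&&\text{if }\mathrm{dist}(B,F^nA)\ge R/L,\\&\tilde M^nQ_A\approx\tilde U^nQ_A&&\text{if }LR\le r_0,\\&\tilde M^nQ_A\approx0&&\text{if each orbit is outside }\Delta\text{ at some time }1,\dots,n.\end{aligned}\tag{16}$$

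We use wave packets, in the spirit of [12]. Let $T_z$ be the phase-space translation to $z=(q,p)$. Up to a phase,

$$\tilde UT_z=T_{Fz}\,\mathcal R\,e^{-iE(\hat x)/\hbar},\qquad E(x)=\tilde W(q+x)-\tilde W(q)-W'(q)x-x^2,$$

where $\mathcal R=e^{-i\hat p^2/2\hbar}e^{-i\hat x^2/\hbar}$. With $\hat y=\hat x-\hat p$, the operator $\mathcal R$ turns $(\hat x,\hat y)$ exactly into $(-\hat y,\hat x)$.

Let $\mathcal K=\bigcup_{j\in\mathbb Z}(q_j+\mathcal C)$. We have $|W''-2|\lesssim\mathrm{dist}(q,\mathcal K)^\kappa$ everywhere, and therefore

$$|E'|\lesssim(R+|x|)^\kappa(\ell+|x|),\qquad|E^{(k)}|\lesssim(R+|x|)^\kappa\ell^{2-k}\quad(k\ge2).$$

Let $E_0$ be $E$ times a smooth cutoff at scale $R$ that equals 1 for $|x|\le R$. It obeys the same bounds with $R^\kappa$ in place of $(R+|x|)^\kappa$.

Let $|\phi|_m$ be the largest norm obtained by applying at most $m$ factors $\hat x/w$ or $\hat y/w$ to $\phi$. Conjugation by $e^{-iE_0/\hbar}$ adds $E_0'/w$ to $\hat y/w$, and a commutator with $\hat y/w$ acts as $i\ell\partial_x$. Expanding the products gives

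$$|\mathcal Re^{-iE_0/\hbar}\phi|_m\le(1+C_mR^\kappa)|\phi|_m .$$

A Gaussian evolved in this way along the orbit of $z$ therefore keeps all these norms bounded for $n$ steps.

The function $e^{-iE/\hbar}-e^{-iE_0/\hbar}$ is supported in $|x|/w\ge\Lambda^{1/2}$. There it and its $\ell\partial_x$-derivatives are bounded by $R^\kappa$ times powers of $|x|/w$. So the defect of the approximate packet is $O(R^\kappa\Lambda^{-N})$ per step in each norm $|\cdot|_m$.

If $LR\le r_0$, the absorber adds a defect $O(\hbar^N)$, because $\chi=1$ near the packet and $w\le\hbar^{1/4}$. Otherwise $n$ is bounded, and we include $\chi$ in the evolution of the packet. It is bounded in each $|\cdot|_m$, and it makes the packet $O(\hbar^N)$ once the center is outside $\Delta$.

To sum over packets, note that coherent states are eigenvectors of the annihilation operator. Hence

$$|\langle\zeta|T_{z'}\phi\rangle|\lesssim|\phi|_m(1+|\zeta-z'|/w)^{-m}.\tag{17}$$

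By the Schur test and area preservation, the map $h\mapsto(2\pi\hbar)^{-1/2}\int_Ah(z)\,T_{F^tz}\phi_z\,dz$ on $L^2(A)$ has norm $\lesssim\Lambda\sup_z|\phi_z|_3$. For the initial Gaussians, its product with its adjoint is $\Pi_A$, so it may replace $Q_A$ in norm estimates. Apply this bound to the defects and sum over $t\le n$. This gives the last two lines of (16). The first follows from (17) with large $m$, since $R/w\ge\Lambda^{1/2}$.

*Escape.* Suppose that $A\subset\{\rho<2R\}$ and that every orbit from $A$ leaves $\Delta$ within $n\lesssim R^{-\kappa}$ steps. Then

$$\|M^{n+s(R)}Q_A\|\lesssim\Lambda^{-1-3\kappa/2}.\tag{18}$$

Fix $w=\sqrt{\Lambda\hbar}$, which is admissible at every scale $r\in[R,1]$. Let $O_r$ be the set of outgoing points with $r\le\rho<2r$, and put $e(r)=\|\tilde M^{2s(r)}Q_{O_r}\|$. Consider a set $A$ as in (18), at scale $r$. For $r$ above a small fixed threshold, the last line of (16) applies.

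For smaller $r$, take a large constant $L$ and inspect each orbit at multiples of $\lfloor c(Lr)^{-\kappa}\rfloor$. Stop at the first inspection with $\rho\ge Lr$. By (11), $\rho\le2Lr$ until then, so the stop occurs before time $n$. The stopping times thus divide $A$ into a bounded number of parts.

Take a point within $\epsilon r$ of a stopping point, with $\epsilon$ small. By the Lipschitz bound, its backward orbit follows the original one to $\rho\le3r$. It therefore stays in $\Delta$ for at least $c(3r)^{-\kappa}$ steps. For large $L$ this exceeds $s(Lr/2)$, so the point is not incoming. By (13) it lies in $O_{Lr/2}\cup O_{Lr}\cup O_{2Lr}$.

We may also assume $2s(Lr/2)\le s(r)$. Applying the first line of (16) to each part of $A$ gives

$$\|\tilde M^{n+s(r)}Q_A\|\le C\,[e(Lr/2)+e(Lr)+e(2Lr)]+C_N(\sqrt\hbar/r)^N,\tag{19}$$

with $C$ independent of $N$. For $A=O_r$ and $n=s(r)$, the left side is $e(r)$. The finite number $\mathcal E=\sup_{R\le r\le1}(r/\sqrt\hbar)^Ne(r)$ thus obeys $\mathcal E\le3C(L/2)^{-N}\mathcal E+C_N$, and so $\mathcal E\le2C_N$ for large $N$. Substituting this into (19) and using (15) proves (18).

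The same proofs apply to $M^*$ and backward orbits. If $I_r$ is the rest of the shell $r\le\rho<2r$, we obtain

$$\|M^{2s(r)}Q_{O_r}\|+\|Q_{I_r}M^{2s(r)}\|\lesssim(\sqrt\hbar/r)^{1+3\kappa/2},\qquad r\ge\sqrt\hbar .\tag{20}$$

**5.** We can now prove (4). For bounded $t$ it is the ordinary classical limit. Let $t\to\infty$ with $t\hbar^\delta\to0$. Fix a small $\epsilon$, define $R$ by $L_0R^{-\kappa}=\epsilon t$, and put $s=s(R)$ and $B=\{\rho<R\}$. Then $\Lambda\to\infty$ and $|B|\asymp R^{2-2d}\asymp t^{-\alpha}$, with constants depending on $\epsilon$.

For the upper bound write

$$M^t=M^{n+s}(\Pi_B+\Pi_{B^c})M^{2s+1},\qquad n=t-3s-1 .$$

Divide $B^c$ into the shells $r=2^jR$. By (20), its contribution to $\|M^t\|_2$ is at most

$$C\sum_r(\sqrt\hbar/r)^{1+3\kappa/2}\,r^{1-d}\lesssim\Lambda^{-1}R^{1-d}=o(t^{-\alpha/2}).$$

Here $r^{1-d}$ bounds the $\|\cdot\|_2$ norm of the remaining factor $Q$. For the few outer shells we use $\|M\|_2\lesssim1$ instead.

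The points of $B$ that leave $\Delta$ within $n$ steps contribute $o(|B|^{1/2})$, by (18). The others have area at most $P_0(n)$. Hence $P_\hbar(t)\le P_0(n)+o(t^{-\alpha})$.

For the lower bound, let $A$ consist of the points whose orbits lie in $\Delta$ at times $-s,\dots,t+s$. Then $|A|=P_0(t+2s+1)$. By (13), these orbits have $\rho<R$ at times $0,\dots,t$. Orbits from the $c_\epsilon R$-neighborhood $A^+$ of $A$ have $\rho\le2R$ at those times. So (15) and (16) give $\|(M^t-U^t)Q_{A^+}\|\to0$. Gaussian decay of overlaps gives $\|(1-\Pi_{A^+})Q_A\|_2=o(|A|^{1/2})$. Therefore

$$\|(M^t-U^t)Q_A\|_2=o(|A|^{1/2}),\tag{21}$$

and $P_\hbar(t)\ge\|M^tQ_A\|_2^2=(1+o(1))|A|$. By (14), both bounds equal $(1+O(\epsilon))P(t)$. Letting $\epsilon\to0$ proves (4).

Without absorption, the second moment in the original frame is proportional to

$$\|(\hat p+2\pi t)U^t\chi\|_2^2\ge(2\pi t)^2\|\chi U^t\chi Q_A\|_2^2 .$$

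Since $\chi=1$ near $A$, we may replace $\chi Q_A$ by $Q_A$. Estimate (21), which also holds with $t-1$ in place of $t$, then gives $\langle\hat p^2\rangle\gtrsim t^2|A|\asymp t^{2-\alpha}$.

**6.** It remains to show that the correspondence does break. We prove

$$\|M^n\|\le1/2\quad\text{for some }n\lesssim\hbar^{-\delta}.\tag{22}$$

Orbits cannot be followed below the scale $\sqrt\hbar$. We use instead the growth of $X+Y$ in a positive commutator argument, a method also used in [11], together with the fractal uncertainty principle.

Take $\Lambda$ large and fixed, $w=\sqrt{\Lambda\hbar}$, and $\hbar$ small depending on $\Lambda$. Put $v=\hbar^{(1+\kappa)/2}$ and $B=\{\rho<R\}$, so that $R^{1+\kappa}=v\Lambda^{1+\kappa}$. The constants in (23) and (24) will not depend on $\Lambda$.

Choose the deepest level of $\mathcal C$ whose intervals are separated by at least $20R$. Its cells have size $O(R)$; for $d=0$ there is one cell. With cutoffs around the cells we form a function $Z(X,Y)$, the same in all four boxes, with these properties:

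- it is supported in $\rho\lesssim R$;
- it obeys $|\partial^kZ|\lesssim R^{1-k}$;
- it equals $X+Y$ plus a locally constant function on $\rho\le4R$.

Its Weyl operator has $\|\hat Z\|\lesssim R$. We claim that

$$M^*\hat ZM-\hat Z=\Gamma(q)+D,\qquad\|D\|\lesssim v\Lambda^{1+\kappa},\qquad\|DQ_B\|\lesssim v\Lambda^{-\kappa/2},\tag{23}$$

where $\Gamma\asymp\min\{\mathrm{dist}(q,\mathcal K),R\}^{1+\kappa}$.

Near each $q_j$ write $W=\text{const}+x^2+\Phi$, and cut $\Phi$ off outside the box. The absorber changes $\hat Z$ by $O(\hbar^N)$. So do the free motion and the quadratic kick taken together, since they preserve $Z$ and the kernels are negligible at a fixed distance from the diagonal. Replacing $\Phi$ by $\tilde\Phi$ costs $O(R\ell^{2+\kappa}/\hbar)=O(v\Lambda^{-\kappa/2})$. To this accuracy the left side of (23) is

$$\int_0^1e^{iu\tilde\Phi/\hbar}\,\dot Z\,e^{-iu\tilde\Phi/\hbar}\,du,\qquad\dot Z=\frac i\hbar[\tilde\Phi,\hat Z].$$

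The kernel of $\dot Z$ is that of $-\widehat{\partial_pZ}$, multiplied by the mean of $\tilde\Phi'$ between its two arguments. Moreover,

$$|(\ell\partial_q)^k\tilde\Phi'|\lesssim(R+\mathrm{dist}(q,\mathcal K))^{1+\kappa}.$$

In the variables $q/\ell$ and $p/R$, the standard symbol calculus [13, Ch. 4] therefore applies, with Planck constant $\hbar/(\ell R)=\Lambda^{-1/2}$. It gives $\|\dot Z\|\lesssim R^{1+\kappa}$. On $\rho\le4R$ the higher terms of the expansion vanish, because $Z$ is affine. There the symbol of $\dot Z$ is $|\Phi'|+O(\ell^{1+\kappa})+O(R^{1+\kappa}\Lambda^{-N})$, the sign being that of the steps (10).

Let $\Gamma=|\Phi'|$ within $4R$ of $\mathcal K$, and join it by a smooth cutoff to the constant $R^{1+\kappa}$ beyond $5R$. Let $\theta$ be a cutoff at scale $R$, equal to 1 on $\rho\le2R$ and supported in $\rho\le3R$. The calculus gives

$$\|(\dot Z-\Gamma)\hat\theta\|\lesssim\ell^{1+\kappa}+R^{1+\kappa}\Lambda^{-N},\qquad\|(1-\hat\theta)Q_B\|\lesssim\Lambda^{-N}.$$

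The bound on $\dot Z$, with $\theta$ in place of $Z/R$, shows that $\hat\theta$ commutes with $e^{-iu\tilde\Phi/\hbar}$ up to $O(R^\kappa)$. Since $R\to0$ and $\ell^{1+\kappa}\le v\Lambda^{-\kappa/2}$, (23) follows.

Now let $\psi_j=M^j\psi$ with $\|\psi\|=1$. Put $m=2s(R)$ and $n=\lceil\Lambda^{2+2\kappa}\hbar^{-\delta}\rceil$. Let $O$ and $I$ be the unions of $O_r$ and $I_r$ over $r=2^kR$. By (20), $\|\Pi_I\psi_j\|\lesssim\Lambda^{-1-3\kappa/2}$ for $j\ge m$. Writing $\psi_j=(1-M^{*m}M^m)\psi_j+M^{*m}M^m\psi_j$, we also get

$$\|\Pi_O\psi_j\|\le(\|\psi_j\|^2-\|\psi_{j+m}\|^2)^{1/2}+C\Lambda^{-1-3\kappa/2}.$$

The differences under the root sum to at most $m$. The average of $\|\Pi_{B^c}\psi_j\|$ over $j<n$ is therefore

$$\lesssim(m/n)^{1/2}+\Lambda^{-1-3\kappa/2}\lesssim\Lambda^{-1-3\kappa/2}.$$

Take the expectation of (23) in $\psi_j$ and average over $j<n$. The left side telescopes to $O(R/n)$, and we obtain

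$$\frac1n\sum_{j<n}\langle\psi_j,\Gamma\psi_j\rangle\lesssim v\Lambda^{-\kappa/2}.\tag{24}$$

Thus a surviving state must concentrate very near $\mathcal K$.

A set is called $\nu$-porous on scales $h$ to 1 if every interval of length $l\in[h,1]$ contains an interval of length $\nu l$ that misses the set. The fractal uncertainty principle of Bourgain and Dyatlov [14], in the form for unbounded sets [15, Sec. 2], states that any two such subsets of $\mathbb R$ obey

$$\|1_{\Omega_1}\mathcal F_h1_{\Omega_2}\|\le Ch^\sigma .$$

Here $\mathcal F_h$ is the unitary Fourier transform with phase $e^{-iqq'/h}$, and $C,\sigma>0$ depend only on $\nu$.

Let $\mathcal N$ be the $\vartheta\sqrt\hbar$-neighborhood of $\mathcal K$. It is porous, with a fixed $\nu$, on scales $C_1\vartheta\sqrt\hbar$ to 1. The free propagator is $\mathcal F_\hbar$ up to multiplication by phases, and $\chi(\hat p)$ is an integrable superposition of translations. Measure lengths in units of $\sqrt\hbar/(C_1\vartheta)$. The principle then applies with $h=(C_1\vartheta)^2$ and gives $\|1_{\mathcal N}M1_{\mathcal N}\|\lesssim\vartheta^{2\sigma}$. Fix $\vartheta$ so that this norm is at most $1/8$.

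Outside $\mathcal N$ we have $\Gamma\gtrsim\vartheta^{1+\kappa}v$. For large $\Lambda$, (24) therefore provides two consecutive states $\psi_j,\psi_{j+1}$ whose norms outside $\mathcal N$ are at most $1/8$. Then $\|\psi_n\|\le\|\psi_{j+1}\|\le3/8$, which proves (22).

By (4), $P_\hbar(t)\lesssim P(t)$ up to $t_1=\lfloor c\hbar^{-\delta}\rfloor$. After that, $P_\hbar(t)\le\|M^{t-t_1}\|^2P_\hbar(t_1)$, and (22) gives (5).

Finally, (4) implies $\tau_\hbar\gtrsim\hbar^{-\delta}$. If (3) holds up to $Lt$ with $L$ large, then $P_\hbar(t)\ge P_\hbar(t)-P_\hbar(Lt)\gtrsim t^{-\alpha}$. By (5) this requires $t\lesssim\hbar^{-\delta}$. Theorem 2 is proved.

**7.** In conclusion, the pairs of positive exponents realized by kicked rotors are exactly those with $\alpha\delta\le1$. For $\alpha<1$ our rotors are superdiffusive by (8). The law $\delta=1/\mu$ would then confine $\delta$ to $[1/2,1)$, whereas every value in $(0,1/\alpha]$ occurs. In particular, the rotor (6) has $\mu\ge4/3$ and $\delta=3/2$, at least twice the value $1/\mu$.

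Equality in (8) is the usual Lévy-walk relation [16]. For our rotors with $\alpha<1$, it holds if the surrounding sea is modeled as perfectly mixing. To see this, work on the torus, and before each kick redistribute uniformly the particles outside $\Delta\cap F^{-1}\Delta$. The motion splits into independent cycles, whose durations have tail $O(t^{-1-\alpha})$ by the bound on the first differences of $P_0$. The sum of the kicks in a cycle has mean zero by Kac's formula. Truncated at duration $t$, it has mean $O(t^{-\alpha})$ and mean square $O(t^{1-\alpha})$. At most $t$ cycles occur, so Doob's inequality gives the mean square $O(t^{2-\alpha})$ for their sum. The two incomplete cycles obey the same bound. In this model

$$\delta=\frac{1-d}{2-\mu},\qquad0\le d<1,\tag{25}$$

and the second bound of Theorem 1 is attained for every $1<\mu<2$. The relation $d=1-\alpha\delta$ has the form anticipated in [9] for the exponent of the number of resonances.

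The earlier laws correspond to the special case $\lambda_N=\lambda_T$, for which $d=\delta$ and $1/\delta=1+\alpha$. If $\gamma=1+\alpha$ denotes the tail exponent of the passage times, this is the flux rule $\delta=1/\gamma$ that follows from [8]. If $\gamma=2+\alpha$ denotes the exponent of their density, it is the relation $\gamma=1+1/\delta$ of [6].

Theorem 2 concerns constructed kicks and a smooth absorber, and its hierarchy consists of marginal cells rather than elliptic islands. For the closed deterministic rotor we have proved only the inequality (8). Theorem 1 also covers the kick $K\sin q$ with the sharp absorber of [6], provided the classical law (2) holds. The exact value of $\delta$ for that kick remains open.
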